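\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ID}{\gamma^{\text{\tiny{ID}}}}
\newcommand{\LD}{\gamma^{\text{\tiny{LD}}}}

\title{Short proofs for locating-dominating sets and identifying codes\\
in graphs of girth at least 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code of a graph is a dominating set on which the closed
neighbourhoods of the vertices leave pairwise different traces. Balbuena,
Foucaud and Hansberg proved that a graph of order $n$, girth at least~$5$ and
minimum degree at least~$2$ has such a code of size at most $\frac{5}{7}n$.
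We give a short, self-contained proof: any maximal packing of certain
five-vertex trees yields two identifying codes $A$ and $B$ with
$2|A|+5|B|\leq 5n$. We also recover the extension to graphs with pendant
vertices, and prove slightly stronger forms of the same authors' bounds for
cubic graphs.
\end{abstract}

\section{Introduction}

Suppose that sensors are installed on some vertices of a graph, and that a
sensor reacts when its own vertex or a neighbouring one fails. One would like
to deduce the faulty vertex from the set of sensors that react. Placements
that allow this are the identifying codes of Karpovsky, Chakrabarty and
Levitin~\cite{KCL98}. If only the vertices without a sensor have to be told
apart, one gets the locating-dominating sets of Slater~\cite{S87}.

In general, almost every vertex may need a sensor. This is no longer so once
short cycles and vertices of degree less than~$2$ are excluded, and the aim of
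this paper is to give a simple reason for it.

\medskip
\noindent\emph{Definitions.} Graphs are finite and simple, and $n$ stands for
the number of vertices. We write $N(x)$ for the set of neighbours of $x$, and
$N[x]=N(x)\cup\{x\}$. The subgraph induced by a set $C$ is $G[C]$. A graph has
\emph{girth at least~$5$} if it has no cycle of length $3$ or~$4$. Paths and
other subgraphs need not be induced.

\begin{definition}[\cite{KCL98,S87}]
A set $C\subseteq V(G)$ is an \emph{identifying code} of $G$ if the sets
$N[v]\cap C$, for $v\in V(G)$, are nonempty and pairwise distinct. It is a
\emph{locating-dominating set} if this holds for $v\in V(G)\setminus C$. The
smallest sizes of such sets are denoted by $\ID(G)$ and $\LD(G)$.
\end{definition}

\noindent\emph{Related work.} Let $G$ have girth at least~$5$ and minimum
degree $\delta\geq 2$. Foucaud and Perarnau~\cite{FP12} showed that
$\ID(G)=O\big(\frac{\log\delta}{\delta}\big)n$, and Foucaud~\cite{F12} that
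$\ID(G)\leq\frac78 n$. The main theorem of Balbuena, Foucaud and
Hansberg~\cite[Theorem~13]{BFH15} is the tight bound $\ID(G)\leq\frac57 n$.
They also proved that $\LD(G)\leq\frac n2$, which follows as well from work of
Garijo, Gonz\'alez and M\'arquez~\cite{GGM14}. For cubic graphs they obtained
smaller constants from a theorem of Reed on path covers~\cite{R96}.

Later, Foucaud and Lehtil\"a~\cite{FL22} extended the bound $\frac57 n$ to
graphs with pendant vertices, by an induction that takes the theorem
of~\cite{BFH15} as a base case. For triangle-free cubic graphs, the bound
$\ID(G)\leq\frac23 n$ is part of a theorem of Chakraborty, Foucaud, Henning and
Lehtil\"a~\cite{CFHL24}.

The only proof of the bound $\frac57 n$ that we know of is the original one.
It minimizes a weighted count of paths over all path covers, and prescribes a
code on paths of each order up to~$9$. An exchange argument, which confronts
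six orders of paths with thirteen types of vertices, then shows that these
pieces fit together. Further arguments handle the paths of orders $8$ and~$9$
and the small components of the code. This suggests the following question.

\begin{question}
Can the bound $\ID(G)\leq\frac57 n$ be obtained greedily, with no optimal
cover and no exchange argument?
\end{question}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c||l|l}
parameter & graphs & bound in \cite{BFH15} & bound proved here\\
\hline\hline
$\LD$ & $\delta\geq2$ & $\frac12$ & $\frac12$ (Thm.~\ref{thm:LD})\\
$\LD$ & cubic & $\frac{22}{45}\approx0.489$ &
  $\frac{9}{19}\approx0.474$ (Thm.~\ref{thm:LD-cubic})\\
\hline
$\ID$ & $\delta\geq2$ & $\frac57$ & $\frac57$ (Thm.~\ref{thm:ID})\\
$\ID$ & $\delta\geq3$ & $\frac57$; $\frac{31}{45}\approx0.689$ if cubic &
  $\frac{19}{28}\approx0.679$ (Thm.~\ref{thm:ID-3})
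\end{tabular}
\caption{Upper bounds, as fractions of the order, for graphs of girth at
least~$5$.}\label{tab:bounds}
\end{table}

\noindent\emph{Our results and structure of the paper.} The answer is yes, and
our main contribution is the proof of Theorem~\ref{thm:ID}. It relies only on
the two elementary lemmas of Subsection~\ref{sec:prelim}. We pack small trees
greedily and build two codes, one that saves vertices inside the packing and
one that saves vertices outside it. Either may be too large, but a weighted
average of their sizes is not.

Balancing two codes is a known device. The closest instance we know is
in~\cite{FL22}, where a bound that grows with the number of leaves is played
against one that decreases with it, giving $\frac23 n$ for twin-free bipartite
graphs. The code formed by the three inner vertices of a five-vertex path is
already the basic pattern of~\cite{BFH15}.

Section~\ref{sec:UB} also contains short proofs of the other bounds of
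Table~\ref{tab:bounds} and of the extension from~\cite{FL22}; none of these is
needed for Theorem~\ref{thm:ID}. Section~\ref{sec:conclu} has some final
remarks.

\section{Upper bounds using vertex-disjoint trees}\label{sec:UB}

\subsection{Preliminary lemmas and definitions}\label{sec:prelim}

All our sets are certified by the following criterion. It is the sufficiency
part of~\cite[Lemmas~4 and~5]{BFH15}, which extend a lemma of~\cite{FP12}, and
we prove it in full.

\begin{lemma}\label{lem:test}
Let $G$ have girth at least~$5$, let $C\subseteq V(G)$, and let $X$ be the set
of vertices outside $C$ with fewer than two neighbours in $C$. Suppose that
there is an injection $f\colon X\to C$ with $f(x)\in N(x)$ for all $x\in X$.
Then $C$ is a locating-dominating set. If moreover $G[C]$ has no component of
order~$2$, and no vertex $f(x)$ is isolated in $G[C]$, then $C$ is an
identifying code.
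\end{lemma}
\begin{proof}
Every vertex outside $C$ has a neighbour in $C$. Suppose that $u\neq v$ and
$N[u]\cap C=N[v]\cap C=I$. If $u,v\notin C$, then $|I|\geq2$ gives a $4$-cycle
and $|I|=1$ gives $f(u)=f(v)$. This proves the first assertion. So let
$u\in C$. Then $v$ is adjacent to $u$, and $I\subseteq\{u,v\}$ as there is no
triangle. If $v\in C$, then $\{u,v\}$ is a component of $G[C]$. If $v\notin C$,
then $v\in X$ and $f(v)=u$ is isolated in $G[C]$.
\end{proof}

\begin{definition}
A \emph{tile} is a tree made of a path on three vertices, its \emph{core}, and
two further vertices, its \emph{tips}, attached to two different vertices of
the core (see Figure~\ref{fig:tiles}).
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[tp/.style={draw,circle,inner sep=2pt},
                    cr/.style={draw,circle,fill=black,inner sep=2pt}]
\node[cr] (a) at (0,0) {}; \node[cr] (b) at (1,0) {};
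\node[cr] (c) at (2,0) {};
\node[tp] (d) at (0,0.8) {}; \node[tp] (e) at (2,0.8) {};
\draw (d)--(a)--(b)--(c)--(e);
\node[cr] (p) at (4.5,0) {}; \node[cr] (q) at (5.5,0) {};
\node[cr] (r) at (6.5,0) {};
\node[tp] (s) at (5.5,0.8) {}; \node[tp] (t) at (6.5,0.8) {};
\draw (p)--(q)--(r)--(t) (q)--(s);
\end{tikzpicture}
\caption{The two tiles, with their cores in black.}\label{fig:tiles}
\end{figure}

\begin{lemma}\label{lem:tile}
A connected graph of girth at least~$5$ that contains no tile is a single
vertex, a single edge, a star with at least two leaves, or a path on four
vertices.
\end{lemma}
\begin{proof}
If the graph has no path on four vertices, it is a tree of diameter at
most~$2$, and we are done. Otherwise, take a path $w-x-y-z$. If there is a
fifth vertex, then by connectivity and symmetry we may assume that some vertex
$v$ off the path is adjacent to $w$ or $x$. This gives a tile with core
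$w-x-y$ and tips $v,z$. So there is no other vertex and, by the girth
condition, no other edge.
\end{proof}

\subsection{Locating-dominating sets}

Here it is enough to pack edges. The next proof is the matching argument of
Garijo, Gonz\'alez and M\'arquez~\cite{GGM14}, specialized to our setting.

\begin{theorem}[\cite{BFH15,GGM14}]\label{thm:LD}
If $G$ has order $n$, girth at least~$5$ and minimum degree at least~$2$, then
$\LD(G)\leq\frac n2$.
\end{theorem}
\begin{proof}
Let $M$ be a maximum matching and $U$ the independent set of unmatched
vertices. No edge of $M$ has both ends adjacent to $U$, since this would give
a triangle or an augmenting path. Let $D$ consist of one end of each edge of
$M$, namely the end adjacent to $U$ if there is one. Every vertex of $U$ has at
least two neighbours in $D$, so Lemma~\ref{lem:test} applies with $f(x)$ the
partner of $x$ in $M$.
\end{proof}

In a cubic graph, some edges of the matching can be left out altogether.

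\begin{theorem}\label{thm:LD-cubic}
If $G$ is a cubic graph of order $n$ and girth at least~$5$, then
$\LD(G)\leq\frac{9}{19}n$.
\end{theorem}
\begin{proof}
With $M$ and $U$ as above, partition $V(G)$ into \emph{cells}: the edges of $M$
and the single vertices of $U$. Two distinct cells are \emph{close} if they are
joined by an edge, or by a path of length~$3$ whose middle edge is in $M$. As
$M$ is maximum, no two vertices of $U$ are close. Extend $U$ to a maximal
family $\mathcal F$ of cells no two of which are close, and let $t$ be the
number of edges of $M$ in $\mathcal F$.

No edge of $M\setminus\mathcal F$ has both ends adjacent to cells of
$\mathcal F$: two different cells would be close, and a single cell would give
a cycle of length $3$ or~$4$. Let $D$ consist of one end of each edge of
$M\setminus\mathcal F$, namely the end adjacent to a cell of $\mathcal F$ if
there is one. A vertex in a cell of $\mathcal F$ has at least two neighbours
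outside its cell, and they all lie in $D$. Hence $D$ is locating-dominating, as
before.

A cell with $s$ outgoing edges is close to at most $3s$ cells, where $s=3$ for
a vertex and $s=4$ for an edge. Each of the $|D|$ cells outside $\mathcal F$ is
close to a cell of $\mathcal F$, so
\[
|D|\leq 9|U|+12t\leq 9(|U|+2t)=9(n-2|D|).\qedhere
\]
\end{proof}

\subsection{Identifying codes}

We come to the main theorem.

\begin{theorem}[\cite{BFH15}]\label{thm:ID}
If $G$ has order $n$, girth at least~$5$ and minimum degree at least~$2$, then
$\ID(G)\leq\frac57 n$.
\end{theorem}
\begin{proof}
It suffices to find two identifying codes $A$ and $B$ whose \emph{cost}
$2|A|+5|B|$ is at most $5n$.

Take any maximal family of vertex-disjoint tiles in $G$, and let $W$ be the set
of their vertices. Initially, let $A=W$, let $B$ be the union of the cores, and
let $f$ map each tip to its neighbour in its tile. Each tile costs
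$2\cdot5+5\cdot3=25$, so the cost is $5|W|$.

Now go through the components $K$ of $G-W$ in any order. By
Lemma~\ref{lem:tile}, each of them falls under one of the rules below. Since
the minimum degree is at least~$2$, a vertex of degree~$1$ in $K$ has a
neighbour in $W$, and a vertex of degree~$0$ in $K$ has two. Rules~4 and~5
refer to the current set $B$. In Rule~5, $x'$ and $y'$ are neighbours in $W$ of
$x$ and $y$ respectively; they are distinct because $G$ has no triangle.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c|c|c}
 & component $K$ & add to $A$ & add to $B$ & extend $f$ by & cost\\
\hline
1 & a vertex $x$ & -- & $x$ & -- & $5$\\
2 & a star with $k\geq2$ leaves & centre & leaves & -- & $2+5k$\\
3 & a path $w-x-y-z$ & $w,y$ & $w,x,y$ & $z\mapsto y$ & $19$\\
4 & an edge $xy$, with $x$ adjacent to $B$ & $x$ & $x$ & $y\mapsto x$ & $7$\\
5 & an edge $xy$, no end adjacent to $B$ & -- & $x',y'$ &
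    $x\mapsto x'$, $y\mapsto y'$ & $10$
\end{tabular}
\end{center}

Each rule costs at most $5|V(K)|$, so the final cost is at most $5n$. We check
the conditions of Lemma~\ref{lem:test} for each of the final sets
$C\in\{A,B\}$, using the restriction of $f$ to the corresponding set $X$.

\begin{itemize}
\item \emph{The map $f$ is injective.} Every vertex that becomes a value of $f$
enters $B$ at that very step, and the values chosen in one step are distinct.

\item \emph{No component of $G[C]$ has order~$2$.} The set $C$ contains all
cores, and every tip is adjacent to a core. So a component meeting $W$ has at
least three vertices. Any other component lies in some $K$, where $C$ induces
an independent set or a path on three vertices.

\item \emph{Each vertex of $X$ is mapped to a non-isolated vertex of $G[C]$.}
Under Rules~1--3, each vertex of $K$ outside $A$ has two neighbours in $A$.
Under Rule~2, the centre has two neighbours in $B$. For $C=B$, the tips and the
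vertex $z$ of Rule~3 are mapped into three-vertex paths of $G[B]$. All
remaining vertices outside $C$ come from Rules~4 and~5. In Rule~4, the image
$x$ and its neighbour in $B\cap W$ belong to both $A$ and $B$. In Rule~5, the
images are tips that belong to both $A$ and $B$, and are adjacent to their
cores.
\end{itemize}

Thus $A$ and $B$ are identifying codes, and $7\,\ID(G)\leq2|A|+5|B|\leq5n$.
\end{proof}

The bound is attained by the cycle $C_7$ (see~\cite{BFH15}). There, the
procedure finds one tile, applies Rule~5 once, and returns $|A|=|B|=5$.

The same proof gives the extension due to Foucaud and Lehtil\"a.

\begin{theorem}[\cite{FL22}]\label{thm:leaves}
If $G$ has order $n$, girth at least~$5$, no component of order at most~$2$,
and $\ell$ vertices of degree~$1$, then $\ID(G)\leq\frac{5n+2\ell}{7}$.
\end{theorem}
\begin{proof}
Call a vertex \emph{pendant} if it has degree~$1$ in $G$. We proceed as above,
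with the following changes when $K$ contains $j\geq1$ pendant vertices. In
Rules~1 and~3, also add $x$ to $A$; the costs become $7$ and $21$. In Rule~2,
also add to $A$ the $j$ pendant vertices and, if $j=1$, a second leaf of the
star; the cost is at most $2(j+2)+5k$. If $K$ is an edge $xy$ with $y$ pendant,
then $x$ has a neighbour in $W$. Put this neighbour in $B$ and apply Rule~4,
at a total cost of at most $12$.

In every case the cost is at most $5|V(K)|+2j$. The verification changes in
only two harmless ways: $A$ may induce in $K$ a star on at least three
vertices, and the vertex $z$ of Rule~3 may need its image $y$ for $A$ too,
where $y$ now has the neighbour $x$.
\end{proof}

For minimum degree at least~$3$, no packing is needed. As in~\cite{FP12}, we
start from a set that dominates every other vertex twice, and repair its
components of order~$2$. The result contains the bound $\frac{31}{45}n$
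of~\cite{BFH15} for cubic graphs, although for those graphs the bound
of~\cite{CFHL24} is better.

\begin{theorem}\label{thm:ID-3}
If $G$ has order $n$, girth at least~$5$ and minimum degree at least~$3$, then
$\ID(G)\leq\frac{19}{28}n$.
\end{theorem}
\begin{proof}
Let $D$ be a side of a maximum cut with $|D|\leq\frac n2$. Each vertex outside
$D$ has at least half of its neighbours, hence at least two, in $D$. By
Lemma~\ref{lem:test}, a set $C\supseteq D$ is therefore an identifying code
provided $G[C]$ has no component of order~$2$. Adding a vertex to $C$ never
creates such a component, because that vertex has two neighbours in $D$.

Start with $C=D$. While some vertex outside $C$ is adjacent to two components
of $G[C]$ of order~$2$, add it to $C$. Suppose that this stops after $t$ steps,
with $r$ components of order~$2$ left. Each step destroys at least two such
components of $G[D]$, so $4t+2r\leq|D|$. As $G$ has no triangle, each remaining
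one has at least four neighbours outside $C$. No two of them share a neighbour,
so $t+4r\leq n-|D|$. Hence
\[
14(t+r)=3(4t+2r)+2(t+4r)\leq 2n+|D|\leq\tfrac52 n.
\]
Adding one neighbour of each remaining component gives an identifying code of
size $|D|+t+r\leq\frac n2+\frac{5}{28}n=\frac{19}{28}n$.
\end{proof}

\section{Conclusion}\label{sec:conclu}

The proof of Theorem~\ref{thm:ID} shows where the constant $\frac57$ comes
from. A tile has density $1$ in $A$ and $\frac35$ in $B$, an isolated leftover
vertex has densities $0$ and~$1$, and the weights $\frac27$ and $\frac57$
balance the two. Since any maximal packing will do, the proof is also a greedy
polynomial-time algorithm.

We have not addressed two questions raised in~\cite{BFH15}: whether $\frac57$
remains the right constant for large connected graphs, and whether
$\ID(G)\leq\frac n2$ holds for girth at least~$5$ and minimum degree at
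least~$3$.

\end{document}
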